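\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pX}{\partial X}
\newcommand{\pG}{\Lambda G}
\newcommand{\PS}[1]{\mathcal P_{#1}(s)}
\newcommand{\wt}[1]{\left\| #1\right\|}

\title[Growth of cusp-uniform actions by counting cones]
{Growth of cusp-uniform actions: a short proof by counting cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.~Yang proved that, for a cusp-uniform action of divergent type on a
hyperbolic space, the Dal'bo-Otal-Peign\'e condition is equivalent to purely
exponential growth of the orbit, of cones, of partial cones, and of horoballs.
We give a short and elementary proof of the whole theorem. It uses no measure
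on the boundary. The main tool is a pair of inequalities, for packings and for
coverings of the group by cones, obtained by comparing the Poincar\'e series
of a cone with that of the group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}\label{Section1}

Let $(X,d)$ be a proper geodesic hyperbolic space. Let a group $G$ act on $X$
properly by isometries, with no global fixed point in the Gromov boundary
$\pX$. We write $\pG$ for the limit set, and $\mathcal C$ for the union of the
geodesic lines joining points of $\pG$. We do not assume that $G$ is finitely
generated, or that $\pG=\pX$.

\begin{defn}[Cusp-uniform action, cf.\ \cite{Hru,Yang}]\label{CUdefn}
The action is \textit{cusp-uniform} if there is a $G$-invariant family
$\mathbb U$ of disjoint open horoballs, one centered at each parabolic point,
such that $G$ is cocompact on $\mathcal C\setminus\mathcal U$, where
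$\mathcal U=\bigcup_{U\in\mathbb U}U$.
\end{defn}

The family $\mathbb U$ consists of finitely many $G$-orbits \cite{Bow}, and
the stabilizers $G_U$ of its members are the maximal parabolic subgroups.

Fix any $o\in X$ and put $|g|=d(o,go)$. The \textit{Poincar\'e series} of
$S\subset G$ is
$$\PS{S}=\sum_{g\in S}e^{-s|g|}.$$
Let $\omega=\delta_G$ be the critical exponent of $\PS{G}$. We assume
throughout that $0<\omega<\infty$. The group is of \textit{divergent type} if
$\mathcal P_G(\omega)=\infty$.

\subsection{The DOP condition and the cone counting lemma}
For geometrically finite manifolds of pinched negative curvature and divergent
type, Dal'bo, Otal and Peign\'e \cite{DOP} showed that the
Bowen-Margulis-Sullivan measure is finite exactly under the following
condition.

\begin{defn}
The group $G$ satisfies the \textit{DOP condition} if
$\sum_{p\in P}|p|\,e^{-\omega|p|}<\infty$ for each maximal parabolic subgroup
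$P$.
\end{defn}

This does not depend on $o$. For such manifolds, Roblin's counting theorem
\cite{Roblin} then identifies the DOP condition with purely exponential orbit
growth. Yang \cite{Yang} extended this equivalence to all cusp-uniform actions
by means of Patterson-Sullivan measures. We replace the measures by the next
lemma. The \textit{cone} $\Omega_r(go)$ is the set of $h\in G$ for which some
geodesic $[o,ho]$ meets the closed ball $B(go,r)$.

\begin{lem}[Cone counting]\label{Counting}
There are $r_0,C>0$ such that the following hold for every family
$(w_j)_{j\in J}$ of elements of $G$, repetitions being allowed.
\begin{enumerate}
\item \textup{(Packing)} If each $h\in G$ lies in $\Omega_{r_0}(w_jo)$ for at
most $N$ indices $j$, then $\sum_j e^{-\omega|w_j|}\le CN$.
\item \textup{(Covering)} Let $G$ be of divergent type and $r\ge0$. If the
cones $\Omega_r(w_jo)$ cover all but finitely many elements of $G$, then
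$\sum_j e^{-\omega|w_j|}\ge e^{-2\omega r}$.
\end{enumerate}
\end{lem}

Behind it is the shadow lemma of Sullivan \cite{Sul} and Coornaert
\cite{Coor}, applied to the series before the limit $s\to\omega$ is taken.
Since we cover the group and not its boundary, the question of atoms at
parabolic points never arises. Part (1) is a coarse form of Kraft's inequality
for prefix codes. Part (2) follows the pattern of the finite-size criteria of
percolation theory, as in \cite{DCT}.

\subsection{Purely exponential growth}
We recall the growth functions of \cite{Yang}. Fix a $G$-invariant family
$\mathbb Y\supset\mathbb U$ of quasiconvex sets, with finitely many orbits,
such that each $Y\in\mathbb Y\setminus\mathbb U$ is cocompact under its
stabilizer $G_Y$. It is required to have \textit{bounded intersection}: for
each $\epsilon$, the sets $N_\epsilon(Y)\cap N_\epsilon(Y')$ with $Y\ne Y'$
have uniformly bounded diameter. Here $N_\epsilon$ is the closed
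$\epsilon$-neighborhood.

A point $v$ of a geodesic $\gamma$ is an \textit{$(\epsilon,R)$-transition
point} if no $N_\epsilon(Y)$, $Y\in\mathbb Y$, contains $\gamma\cap B(v,R)$.
An element $h$ belongs to the \textit{partial cone}
$\Omega_{r,\epsilon,R}(go)$ if some geodesic $\gamma=[o,ho]$ meets $B(go,r)$
and, in addition, either $|h|\le|g|+2R$ or $\gamma$ has an
$(\epsilon,R)$-transition point in $B(go,2R)$. Put
\begin{align*}
A(go,n,\Delta)&=\{h\in G: n-\Delta\le|h|-|g|<n+\Delta\},\\
\Omega_r(go,n,\Delta)&=\Omega_r(go)\cap A(go,n,\Delta),\\
\Omega_{r,\epsilon,R}(go,n,\Delta)&=\Omega_{r,\epsilon,R}(go)\cap A(go,n,\Delta),\\
H(o,n,\Delta)&=\{U\in\mathbb U: n-\Delta\le d(o,U)<n+\Delta\}.
\end{align*}
The \textit{orbit growth is purely exponential} if, for some $\Delta$, the
ratio $\sharp A(o,n,\Delta)/e^{\omega n}$ lies between two positive constants
for all $n\ge0$. Purely exponential growth \textit{in cones}, \textit{in
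partial cones} and \textit{of horoballs} is defined in the same way from the
other three sets, for some $r,\epsilon,R,\Delta>0$ and with constants
independent of $g$. The upper bounds will be seen to hold for every $\Delta$.
So it makes no difference if $n$ is restricted to positive integers: one
enlarges $\Delta$ by $1$.

\begin{thm}[Yang \cite{Yang}]\label{mainthm}
Consider a cusp-uniform action of divergent type, with $0<\omega<\infty$ and
$\mathbb U\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item The DOP condition holds.
\item The orbit growth is purely exponential.
\item The growth in cones (respectively, in partial cones) is purely
exponential.
\item The horoball growth is purely exponential.
\end{enumerate}
\end{thm}

\begin{rem}
The presence of a cusp is implicit in \cite{Yang}, since otherwise (1) is
vacuous and (4) is false. We assume it from now on, and treat
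$\mathbb U=\emptyset$ in the final remark. Divergence is needed only for
``(1)$\Rightarrow$(2)''.
\end{rem}

\begin{rem}[on the proof]
Cut the geodesics from $o$ at distance $n$, postponing the cut to the exit
point if it falls in a horoball. The cut is then near a point $gpo$, where $g$
marks the entry and $p$ is the excursion. Both halves of Lemma \ref{Counting}
apply to such points and give, roughly,
$$\sum_p e^{-\omega|p|}\sum_{n-|p|\le|g|\le n}e^{-\omega|g|}\asymp1 .$$
The exact statements are Propositions \ref{Cover} and \ref{Pack}, and
``(1)$\Leftrightarrow$(2)'' is read off from them. The model is the identity
of renewal theory obtained by conditioning on the last renewal before time $n$
\cite[Chapter XIII]{Feller}. The DOP condition plays the part of a finite mean
return time, as it does in the work of Pit and Schapira \cite{PS}.
\end{rem}

Sorting geodesics by the horoball they occupy at time $n$ is not new. It
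underlies \cite[Section 5]{Yang}, and also the elementary subadditivity
arguments of Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS}. Arguments of
that kind give purely exponential orbit growth without boundary measures in
\cite{Peigne} and \cite[Theorem B]{YangSCC}, which are the closest precedents
for our method. They require, however, a gap between $\omega$ and the
exponents of the parabolic subgroups, which is stronger than the DOP
condition, and they give no converse.

The only earlier proof of the full theorem known to us is that of \cite{Yang}.
Compared with it, we dispense with quasi-conformal densities, the convergence
of parabolic series at $\omega$, the absence of atoms, the stability of
transition points, the partial shadow lemma, and the layering of horoballs
inside each cone. Besides the finiteness of $\mathbb U/G$, we quote only the
textbook facts listed in Section \ref{Section2}.

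\subsection{Organization of paper}
Section \ref{Section2} contains the geometry we need. In Section
\ref{Section3} we prove Lemma \ref{Counting} and
``(2)$\Leftrightarrow$(3)'', and in Section \ref{Section4} we prove
``(2)$\Leftrightarrow$(4)''. Section \ref{Section5} constructs one covering
and one packing by cones, from which Section \ref{Section6} deduces
``(1)$\Leftrightarrow$(2)''.

\section{Preliminaries}\label{Section2}

\subsection{Notations and conventions}
\begin{enumerate}
\item We write $a\prec b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if
$a\prec b\prec a$. The constant may depend on the fixed data and on parameters
shown as subscripts, but never on $n$, $s$ or the varying group elements. The
words ``boundedly many'' have the same meaning.
\item The \textit{weight} of $S\subset G$ is $\wt S=\mathcal P_S(\omega)$. If
$S\subset A(o,n,\Delta)$, then $\wt S\asymp_\Delta e^{-\omega n}\,\sharp S$.
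\item For $Q\subset X$, the set $\Lambda Q$ consists of its accumulation
points in $\pX$, and $\partial Q$ is its frontier in $X$. As the horoballs are
open and disjoint, $\partial U\cap\mathcal U=\emptyset$ for $U\in\mathbb U$.
\item By properness, the number of $g\in G$ with $go$ in a given set is
bounded in terms of the diameter of that set. We use this without comment.
\end{enumerate}

\subsection{Hyperbolic spaces}
Let $(x,y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. The space $\bar X=X\cup\pX$ is
compact and metrizable, and the following hold for a suitable $\delta>0$; see
\cite{BH,GH}.
\begin{itemize}
\item[(H1)] $(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\delta$. Equivalently,
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(y,z)+d(x,w)\}+2\delta.$$
\item[(H2)] $(x,y)_w\le d(w,[x,y])\le(x,y)_w+\delta$ for every geodesic
$[x,y]$.
\item[(H3)] If $\Lambda Q\cap\Lambda Q'=\emptyset$, then $(x,y)_o$ is bounded
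for $x\in Q$, $y\in Q'$.
\item[(H4)] If $Q$ is quasiconvex and $D\ge0$, then the geodesics with
endpoints in $N_D(Q)\cup\Lambda Q$ all lie in one bounded neighborhood of $Q$.
The set $\mathcal C$ is quasiconvex.
\end{itemize}
Since $\omega>0$ and $G$ fixes no point of $\pX$, the action is
non-elementary. Hence $\pG$ has no isolated point, and every $G$-orbit in it
is dense.

By (H2), any $h\in\Omega_r(go)$ satisfies
\begin{equation}\label{ConeEQ}
|h|\ge|g|+|g^{-1}h|-2r,\quad\text{and every }[o,ho]\text{ meets }
B(go,r+\delta).
\end{equation}

\begin{lem}[Two directions]\label{TwoDir}
Let $Q_1,Q_2\subset X$ satisfy $\Lambda Q_1\cap\Lambda Q_2=\emptyset$. There
is $K_0\ge0$ such that, for each $x\in X$, some $i\in\{1,2\}$ has
$(x,y)_o\le K_0$ for all $y\in Q_i$.
\end{lem}
\begin{proof}
By (H3), choose $K_0$ with $(y_1,y_2)_o\le K_0-\delta$ on $Q_1\times Q_2$. By
(H1), the numbers $(x,y_1)_o$ and $(x,y_2)_o$ cannot both exceed $K_0$.
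\end{proof}

\subsection{Horoballs}
The Busemann function of a geodesic ray $\alpha$ is the $1$-Lipschitz function
$\beta(x)=\lim_{u\to\infty}(d(x,\alpha(u))-u)$. A \textit{horoball} centered
at $\alpha(\infty)$ is a set $U$ with
$$\{\beta\le-c_0\}\subset U\subset\{\beta\le c_0\}$$
for some $c_0\ge0$. It is quasiconvex, and $\Lambda U$ consists of its center.
As $\mathbb U/G$ is finite, one $c_0$ serves for all $U\in\mathbb U$. Put
$c=2c_0+2\delta$. The next two lemmas are standard (cf.\
\cite[Lemma 2.3]{Hru} and \cite{Bow}); we include their proofs.

\begin{lem}[Convexity]\label{Convex}
Let $U\in\mathbb U$, $\rho\ge0$ and $z\in[x,y]$. If
$$d(x,z)\ge d(x,U)+\rho+c\quad\text{and}\quad d(y,z)\ge d(y,U)+\rho+c,$$
then $B(z,\rho)\subset U$.
\end{lem}
\begin{proof}
Apply (H1) with $w=\alpha(u)$ and let $u\to\infty$. Since
$\beta\le d(\cdot,U)+c_0$, we get
$$\beta(z)\le\max\{\beta(y)-d(y,z),\,\beta(x)-d(x,z)\}+2\delta\le-c_0-\rho.$$
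So $\beta\le-c_0$ on $B(z,\rho)$.
\end{proof}

\begin{lem}\label{Thick}
There is $M>0$ for which the following hold.
\begin{enumerate}
\item If $x\notin\mathcal U$ lies on a geodesic from $o$ to a point of
$Go\cup\pG$, then $d(x,Go)\le M$.
\item For each $U\in\mathbb U$ there is $g_U\in G$ with $d(g_Uo,U)\le M$ and
$\big||g_U|-d(o,U)\big|\le M+c$.
\item Each ball meets only finitely many members of $\mathbb Y$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(1).} By (H4), $x$ is within a uniform distance $D$ of a point $z$ on
a geodesic line in $\mathcal C$. Consider the segment of radius $D+c$ about
$z$ in this line. If it lay in $\mathcal U$, it would lie in a single $U$ by
connectedness, and Lemma \ref{Convex} would give $x\in U$. So $x$ is within
$2D+c$ of $\mathcal C\setminus\mathcal U$, which lies in a bounded
neighborhood of $Go$.

\textbf{(2).} A ray $\sigma$ from $o$ to the center of $U$ stays at bounded
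distance from $U$. Lemma \ref{Convex}, with $x=o$ and $y$ far along $\sigma$,
gives
\begin{equation}\label{RayEQ}
B\big(\sigma(d(o,U)+\rho+c),\rho\big)\subset U\qquad(\rho\ge0).
\end{equation}
So the first point $x$ of $\sigma$ in the closure of $U$ has
$0\le d(o,x)-d(o,U)\le c$. Either $x=o$ or $x\in\partial U$. By (1), we can
choose $g_U$ with $d(g_Uo,x)\le M$.

\textbf{(3).} By (\ref{RayEQ}), the horoballs meeting $B(o,r)$ contain
disjoint unit balls centered in the compact set $B(o,r+1+c)$. So they are
finite in number. If $Y\in\mathbb Y\setminus\mathbb U$, then
$Y\subset N_{D'}(G_Yo)$ for some $D'$. A translate of $Y$ meeting $B(o,r)$
therefore has the form $gY$ with $|g|\le r+D'$. As $\mathbb Y/G$ is finite,
the claim follows.
\end{proof}

\section{Poincar\'e series of cones}\label{Section3}

\subsection{An extension lemma}
Every partial cone contains a coarse copy of the whole group. This is a
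variant of the extension lemmas of \cite[Lemma 3]{AL} and \cite{YangSCC}; here
it follows from minimality and compactness.

\begin{lem}\label{Extension}
There is $r_0>0$ such that for each $\epsilon\ge0$ there are $R_0>0$ and a
finite set $F\subset G$ with the following property. For all $g,h\in G$, some
$f\in F$ satisfies
$$gfh\in\Omega_{r,\epsilon,R}(go)\quad\text{for all }r\ge r_0,\ R\ge R_0.$$
\end{lem}
\begin{proof}
Take open sets $O_1,O_2\subset\bar X$ which meet $\pG$ and have disjoint
closures. Let $K_0$ be given by Lemma \ref{TwoDir} for the sets $O_i\cap X$,
and put $r_0=K_0+\delta$.

Let $Z$ be the union of those sets $N_\epsilon(Y)$, $Y\in\mathbb Y$, which
meet $B(o,r_0)$. They are finite in number by Lemma \ref{Thick}(3). By (H4)
and bounded intersection, the center of $U\in\mathbb U$ lies in $\Lambda Y$
only if $Y=U$. So $\Lambda Z$ contains finitely many parabolic points, whereas
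each $O_i$ contains infinitely many. We can thus choose open sets
$O_i'\subset O_i$ which meet $\pG$ and whose closures miss $\Lambda Z$. By
(H3), there is $R_0>r_0$ with
\begin{equation}\label{ZEQ}
(z,y)_o<R_0-r_0\qquad\text{for }z\in Z,\ y\in(O_1'\cup O_2')\cap X.
\end{equation}
The translates of $O_i'$ cover $\pG$ by minimality, and they cover $Go$
because $O_i'$ meets $Go$. As $Go\cup\pG$ is compact, there is a finite
$F\subset G$ with $Go\subset F^{-1}O_i'$ for $i=1,2$.

Given $g$ and $h$, take the index $i$ that Lemma \ref{TwoDir} assigns to
$x=g^{-1}o$, and then $f\in F$ with $y:=fho\in O_i'$. By (H2), a geodesic
$\gamma=[g^{-1}o,y]$ contains a point $v\in B(o,r_0)$. So the geodesic
$g\gamma=[o,gfho]$ meets $B(go,r_0)$ at $gv$.

Let $R\ge R_0$. If $d(v,y)\le R$, then $|gfh|\le|g|+2R$ and we are done.
Otherwise let $z$ be the point of $\gamma$ between $v$ and $y$ with
$d(v,z)=R$. Then $(z,y)_o\ge(z,y)_v-r_0=R-r_0$, so $z\notin Z$ by (\ref{ZEQ}).
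Any $N_\epsilon(Y)$ containing $v$ lies in $Z$, and so misses $z$. Hence $gv$
is an $(\epsilon,R)$-transition point of $g\gamma$, and it lies in $B(go,2R)$.
\end{proof}

Choosing one $f$ for each $h$ defines a map $\Phi_g(h)=gfh$ from $G$ to
$\Omega_{r_0}(go)$. Put $\lambda=2r_0+\max_{f\in F}|f|$. By (\ref{ConeEQ}),
\begin{equation}\label{PhiEQ}
\Phi_g\text{ is at most }\sharp F\text{-to-one},\qquad
\big||\Phi_g(h)|-|g|-|h|\big|\le\lambda.
\end{equation}

\subsection{Packings and coverings}
\begin{proof}[Proof of Lemma \ref{Counting}]
Let $r_0$ be as in Lemma \ref{Extension}, and let $\omega<s\le\omega+1$, so
that $\PS G<\infty$. From (\ref{PhiEQ}), say with $\epsilon=0$, and from
(\ref{ConeEQ}), we obtain
$$\PS{\Omega_{r_0}(go)}\succ e^{-s|g|}\,\PS G,\qquad
\PS{\Omega_r(go)}\le e^{2sr}e^{-s|g|}\,\PS G.$$

\textbf{(1).} Summing the first inequality over the family gives
$$\PS G\sum_je^{-s|w_j|}\prec\sum_j\PS{\Omega_{r_0}(w_jo)}\le N\,\PS G.$$
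Divide by $\PS G$ and let $s\downarrow\omega$.

\textbf{(2).} If $m$ elements are left uncovered, the second inequality gives
$$\PS G\le m+e^{2sr}\,\PS G\sum_je^{-\omega|w_j|}.$$
Divide by $\PS G$ and let $s\downarrow\omega$. By divergence, $m/\PS G\to0$.
\end{proof}

As a first application we recover Coornaert's upper bound \cite{Coor}.

\begin{cor}\label{Upper}
For $n\in\mathbb R$ and $\Delta\ge1$ we have $\wt{A(o,n,\Delta)}\prec\Delta$.
In particular, $\sharp A(o,n,\Delta)\prec_\Delta e^{\omega n}$ for every
$\Delta>0$.
\end{cor}
\begin{proof}
It suffices to treat $\Delta=1$. Fix $h\in G$ and a geodesic $\gamma=[o,ho]$.
If $g\in A(o,n,1)$ and $h\in\Omega_{r_0}(go)$, then by (\ref{ConeEQ}) the
point $go$ is within $r_0+\delta$ of some $\gamma(u)$, and
$|u-n|\le r_0+\delta+1$. There are boundedly many such $g$, so Lemma
\ref{Counting}(1) applies.
\end{proof}

\subsection{Growth in cones}
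\begin{prop}[``(2)$\Leftrightarrow$(3)'']\label{Cones}
Suppose that the orbit growth is purely exponential. Then so is the growth in
cones and in partial cones, for all $r\ge r_0$, $\epsilon\ge0$ and
$R\ge R_0(\epsilon)$. Conversely, purely exponential growth in cones or in
partial cones, for any parameters, implies purely exponential orbit growth.
\end{prop}
\begin{proof}
By (\ref{PhiEQ}) and (\ref{ConeEQ}),
\begin{align*}
\Phi_g(A(o,n,\Delta))&\subset\Omega_{r,\epsilon,R}(go,n,\Delta+\lambda)\\
&\subset\Omega_r(go,n,\Delta+\lambda)\subset g\cdot A(o,n,\Delta+\lambda+2r).
\end{align*}
The first set has at least $\sharp A(o,n,\Delta)/\sharp F$ elements, and
Corollary \ref{Upper} bounds the last. For the converse, take $g=1$: the sets
being counted lie in $A(o,n,\Delta)$, and Corollary \ref{Upper} again gives
the upper bound.
\end{proof}

\section{Horoball growth functions}\label{Section4}

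Fix $V\in\mathbb U$ and put $P=G_V$. It is classical to represent a horoball
$tV$ by an orbit point close to its point nearest to $o$. The next lemma says
that two translates of the set of such representatives cover $G$. For related
estimates on $G/P$ in the case of lattices, see \cite{DPPS2}.

\begin{lem}\label{Transversal}
There are $T\subset G$, $k\in G$ and $K\ge0$ such that:
\begin{enumerate}
\item for every $g\in G$, either $g\in T$ or $gk\in T$;
\item $|tp|\ge|t|+|p|-K$ and $\big|d(o,tV)-|t|\big|\le K$ for $t\in T$,
$p\in P$;
\item the map $t\mapsto tV$ is boundedly many-to-one on $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q=V\cup Po$ and $k\in G\setminus P$. Then $\Lambda Q$ and $\Lambda(kQ)$
are distinct single points, the centers of $V$ and $kV$. Let $K_0$ be given by
Lemma \ref{TwoDir} for $Q$ and $kQ$. Put $K=2K_0+2|k|+d(o,V)$ and
$$T=\{t\in G: d(o,ty)\ge|t|+d(o,y)-K\text{ for all }y\in Q\}.$$
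Lemma \ref{TwoDir}, with $x=g^{-1}o$, says that $d(o,gy)\ge|g|+d(o,y)-2K_0$
holds for all $y\in Q$ or for all $y\in kQ$. In the first case $g\in T$. In
the second $gk\in T$, since $|g|+d(o,ky)\ge|gk|+d(o,y)-2|k|$. This proves (1).

Statement (2) follows from the definition of $T$ and from
$d(o,tV)\le|t|+d(o,V)$. If $t$ and $tp$ both lie in $T$, with $p\in P$, then
adding the inequalities in (2) for $(t,p)$ and $(tp,p^{-1})$ gives $|p|\le K$.
This proves (3).
\end{proof}

By Lemma \ref{Transversal}(1),
\begin{equation}\label{HalfEQ}
\sharp\big(T\cap A(o,n,\Delta+|k|)\big)\ge\tfrac12\,\sharp A(o,n,\Delta).
\end{equation}

\begin{prop}[``(2)$\Leftrightarrow$(4)'']\label{Horoballs}
The horoball growth is purely exponential if and only if the orbit growth is.
\end{prop}
\begin{proof}
By (\ref{HalfEQ}) and Lemma \ref{Transversal}(2),(3),
$$\sharp A(o,n,\Delta)\prec\sharp H(o,n,\Delta+|k|+K).$$
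The map $U\mapsto g_U$ of Lemma \ref{Thick}(2) is boundedly many-to-one,
because $g_U^{-1}U$ is one of the finitely many horoballs within distance $M$
of $o$. Hence
$$\sharp H(o,n,\Delta)\prec\sharp A(o,n,\Delta+M+c).$$
So a lower bound passes from either function to the other, and Corollary
\ref{Upper} bounds both from above.
\end{proof}

\section{Covering and packing by cones}\label{Section5}

\subsection{The covering}
With $M$ as in Lemma \ref{Thick}, define the set of \textit{excursions}
$$E=\{1\}\cup\{p\in G: o,po\in N_M(U)\text{ for some }U\in\mathbb U\}.$$
In this definition, both $U$ and $U'=p^{-1}U$ are among the finitely many
horoballs within distance $M$ of $o$. The elements sending $U'$ to $U$ form a
coset $G_Up_0$. Thus $E$ is the union of $\{1\}$ and finitely many cosets of
maximal parabolic subgroups.

\begin{prop}\label{Cover}
If $G$ is of divergent type, then for every $n\ge0$,
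$$\sum_{p\in E}e^{-\omega|p|}\wt{A(o,n,|p|+M+1)}\ge e^{-6\omega M}.$$
\end{prop}
\begin{proof}
Let $|h|\ge n$, and let $\gamma:[0,|h|]\to X$ be a geodesic from $o$ to $ho$.
If $\gamma(n)\notin\mathcal U$, put $a=b=n$. If $\gamma(n)\in U\in\mathbb U$,
let $[a,b]$ be the closure of the component of $\gamma^{-1}(U)$ containing
$n$. Each of $\gamma(a),\gamma(b)$ is an endpoint of $\gamma$ or lies outside
$\mathcal U$. By Lemma \ref{Thick}(1), there are $g,p\in G$ with
$$d(go,\gamma(a))\le M,\qquad d(gpo,\gamma(b))\le M,$$
where we take $p=1$ in the first case. Then $p\in E$ and $h\in\Omega_M(gpo)$.
Moreover $|g|\le a+M$, $|p|\le b-a+2M$ and $|gp|\ge b-M$. As $a\le n\le b$, it
follows that
\begin{equation}\label{PairEQ}
g\in A(o,n,|p|+M+1),\qquad|gp|\ge|g|+|p|-4M.
\end{equation}

So the cones $\Omega_M(gpo)$, indexed by the pairs $(g,p)\in G\times E$
satisfying (\ref{PairEQ}), cover all but finitely many elements of $G$.
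Summing over these pairs, Lemma \ref{Counting}(2) gives
$$e^{-2\omega M}\le\sum e^{-\omega|gp|}
\le e^{4\omega M}\sum e^{-\omega|p|}e^{-\omega|g|},$$
and the proposition follows.
\end{proof}

\subsection{The packing}
Let $V,P,T,K$ be as in Section \ref{Section4}.

\begin{prop}\label{Pack}
There is $L>0$ such that for every $n\ge0$,
$$\sum_{p\in P}e^{-\omega|p|}\wt{\{t\in T: n-|p|+L+K\le|t|\le n-L\}}\prec1.$$
\end{prop}
\begin{proof}
Fix $x_0\in X\setminus\mathcal U$, and put
$$D=d(o,V),\quad r=r_0+\delta,\quad\rho=r+d(o,x_0),\quad L=D+2r+\rho+c.$$
A ball of radius $\rho$ centered in $N_r(Go)$ meets $Gx_0$, so it lies in no
horoball of $\mathbb U$.

Let $W$ be the set of $(t,p)\in T\times P$ with $|t|\le n-L$ and
$|tp|\ge n+L$. By Lemma \ref{Transversal}(2), $W$ contains every pair
occurring in the statement. Also $e^{-\omega|p|}e^{-\omega|t|}\le
e^{-\omega|tp|}$. By Lemma \ref{Counting}(1), it is therefore enough to show
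that each $h\in G$ lies in $\Omega_{r_0}(tpo)$ for boundedly many
$(t,p)\in W$.

Fix $h$ and a geodesic $\gamma=[o,ho]$, and let $(t,p)$ be such a pair. By
(\ref{ConeEQ}), there is $\tau$ with $d(\gamma(\tau),tpo)\le r$. Then
$$\tau\ge n+L-r,\qquad d(o,tV)\le n-L+D,\qquad d(\gamma(\tau),tV)\le r+D.$$
By the choice of $L$, Lemma \ref{Convex} applies with $x=o$ and
$y=\gamma(\tau)$, and gives
\begin{equation}\label{DeepEQ}
B(\gamma(u),\rho)\subset tV\qquad\text{for }n\le u\le\tau-L+r.
\end{equation}

Taking $u=n$, we see that $tV$ is the unique horoball containing $\gamma(n)$.
By Lemma \ref{Transversal}(3), this leaves boundedly many choices for $t$.

Next, let $\tau_0$ be the first time $u\ge n$ with $\gamma(u)\in N_r(Go)$. It
depends only on $\gamma$ and $n$. We have $\tau_0\le\tau$, and (\ref{DeepEQ})
forces $\tau_0>\tau-L+r$. So $tpo\in B(\gamma(\tau_0),L)$, which leaves
boundedly many choices for $tp$.
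\end{proof}

\section{Proof of the main theorem}\label{Section6}

By Propositions \ref{Cones} and \ref{Horoballs}, statements (2), (3) and (4)
of Theorem \ref{mainthm} are equivalent. Two implications remain.

\subsection{Direction (1)\texorpdfstring{$\Rightarrow$}{=>}(2)}
Since $E$ lies in finitely many cosets of maximal parabolic subgroups, the DOP
condition gives
$$\sum_{p\in E}(|p|+M+1)\,e^{-\omega|p|}<\infty.$$
By Corollary \ref{Upper}, a fixed multiple of this series dominates the series
of Proposition \ref{Cover} term by term, for every $n$. So there is $\ell>0$,
independent of $n$, such that the terms with $|p|>\ell$ in that proposition
add up to at most $\frac12e^{-6\omega M}$. The remaining terms yield
$$\sharp\{p\in E:|p|\le\ell\}\cdot\wt{A(o,n,\ell+M+1)}\ge\tfrac12e^{-6\omega M}.$$
Hence $\sharp A(o,n,\ell+M+1)\succ e^{\omega n}$ for all $n\ge0$. The upper
bound is Corollary \ref{Upper}.

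\subsection{Direction (2)\texorpdfstring{$\Rightarrow$}{=>}(1)}
Let $P=G_V$ be a maximal parabolic subgroup, and let $T,K,L$ be as in
Proposition \ref{Pack}. By purely exponential orbit growth and (\ref{HalfEQ}),
there are $\Delta,\kappa>0$ such that $\wt{T\cap A(o,m,\Delta)}\ge\kappa$ for
all $m\ge0$.

Put $\ell=2(2L+K+2\Delta)$. If $\ell\le|p|\le n$, then the interval
$[n-|p|+L+K,\,n-L]$ lies in $[0,\infty)$ and has length at least
$|p|/2+2\Delta$. It therefore contains at least $|p|/(4\Delta)$ disjoint
intervals $[m-\Delta,m+\Delta)$. Proposition \ref{Pack} now gives
$$\frac{\kappa}{4\Delta}\sum_{p\in P,\ \ell\le|p|\le n}|p|\,e^{-\omega|p|}\prec1.$$
Letting $n\to\infty$ yields the DOP condition. This proves Theorem
\ref{mainthm}.\qed

\begin{rem}[Actions without cusps]
If $\mathbb U=\emptyset$, the same proof gives statements (2) and (3),
provided that no $Y\in\mathbb Y$ has $\Lambda Y=\pG$. The proviso matters only
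for partial cones, since otherwise one may take $\mathbb Y=\emptyset$. Indeed,
on the way from (1) to (2) and (3), a cusp was needed only in Lemma
\ref{Extension}, to find a point of $O_i\cap\pG$ outside $\Lambda Z$. Such a
point still exists, because each $\Lambda Y=\Lambda(G_Yo)$ is nowhere dense in
$\pG$: the $G_Y$-orbit of a point of $\pG\setminus\Lambda Y$ avoids
$\Lambda Y$ and accumulates at each of its points.
\end{rem}

\end{document}
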